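\documentclass[11pt]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\supp}{Supp}

\begin{document}

\title[The Equitable Partition Theorem]{A Short Proof of the Equitable Partition Theorem for Sequence Subsums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a sequence over an abelian group, and let $\Sigma_n(S)$ be the set of sums of its $n$-term subsequences. Grynkiewicz proved that a sufficiently small $\Sigma_n(S)$ is a sumset $A_1+\ldots+A_n$, where the $A_i$ are formed from the terms of $S$ and differ in size by at most one, except in one configuration built on the Klein four-group. His proof rebalances an unbalanced partition with the help of the Kemperman Structure Theorem. We give a short proof of the full theorem, including the version with a fixed extra summand and the description of the exception. It analyzes a single extremal balanced partition, and the only outside result it uses is Kneser's Theorem.
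\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Basic Notation}
Throughout, $G$ is an abelian group, and our notation agrees with \cite{Gbook} \cite{Gequi}. A \emph{sequence} $S$ over $G$ is a finite multiset of elements of $G$, called its terms. We write $|S|$ for the number of terms, $\supp(S)$ for the set of elements that occur, and $\mathsf h(S)$ for the largest multiplicity. The notation $T\mid S$ means that $T$ is a subsequence of $S$, and then $T^{[-1]}\bdot S$ is the sequence of remaining terms. The sums of the $n$-term subsequences of $S$ form the set $\Sigma_n(S)$. Intervals $[a,b]$ consist of integers.

For $B\subseteq G$, put $\mathsf H(B)=\{g\in G:\,g+B=B\}$, and call $B$ \emph{aperiodic} when this subgroup is trivial. Let $H\leq G$, with quotient map $\phi_H:G\to G/H$. The set $B$ is \emph{$H$-periodic} if $B+H=B$, which allows $B=\emptyset$. The elements of $(B+H)\setminus B$ are the \emph{$H$-holes} of $B$. An element $b\in B$ is \emph{$H$-isolated} in $B$ if $B\cap(b+H)=\{b\}$.

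A \emph{setpartition} $\mathscr A=A_1\bdot\ldots\bdot A_n$ is a list of finite, nonempty subsets of $G$, and $\mathsf S(\mathscr A)$ is their union counted with multiplicity. It is \emph{equitable} if any two of the sizes $|A_i|$ differ by at most one.

\subsection*{Background}
If $\mathsf S(\mathscr A)\mid S$, then $A_1+\ldots+A_n\subseteq\Sigma_n(S)$. Lower bounds for sumsets therefore give lower bounds for subsums, an idea already present in the work of Erd\H os, Ginzburg and Ziv \cite{egz}. The basic bound is due to Kneser \cite{kneser}; see \cite{Gbook} for the form with several summands.

\begin{knowntheorem}[Kneser's Theorem]
If $B_0,\ldots,B_r\subseteq G$ are finite and nonempty and $H=\mathsf H(B_0+\ldots+B_r)$, then
$$|B_0+\ldots+B_r|\geq \sum_{i=0}^r|B_i+H|-r|H|.$$
\end{knowntheorem}

Grynkiewicz's Partition Theorem \cite{ccd} \cite[Theorem 14.1]{Gbook} says that the setpartition can be chosen so that its sumset is either large or all of $\Sigma_n(S)$. In \cite[Theorem 1.1]{Gequi}, he strengthened it by allowing a fixed summand $X$ and by making the setpartition equitable, apart from one exception. That is the theorem we reprove.

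\begin{theorem}[Grynkiewicz]\label{thm-main}
Let $X$ be a finite, nonempty subset of an abelian group $G$, and let $L\leq\mathsf H(X)$. Let $n\geq1$, and let $S'\mid S$ be sequences over $G$ with $\mathsf h(\phi_L(S'))\leq n\leq|S'|$. Then some setpartition $\mathscr A=A_1\bdot\ldots\bdot A_n$, with $\mathsf S(\mathscr A)\mid S$, $|\mathsf S(\mathscr A)|=|S'|$ and $|\phi_L(A_i)|=|A_i|$ for all $i$, satisfies one of the following.
\begin{itemize}
\item[1.] $\mathscr A$ is equitable and
$$|X+\Sigma_n(S)|\geq\Big|X+\sum_{i=1}^nA_i\Big|\geq(|S'|-n)|L|+|X|.$$
\item[2.] $\mathscr A$ is equitable and $X+\Sigma_n(S)=X+\sum_{i=1}^nA_i$. Moreover, with $H=\mathsf H(X+\Sigma_n(S))$ and $Z=\bigcap_{i=1}^n(A_i+H)$, we have $\supp(\mathsf S(\mathscr A)^{[-1]}\bdot S)\subseteq Z$ and $|A_i\setminus Z|\leq1$ for all $i$.
\item[3.] $n=2$, \ $|X+\Sigma_2(S)|=(|S'|-2)|L|+|X|$, and
$$\mathsf H(X+\Sigma_2(S))=\mathsf H(X+A_1+A_2)=\mathsf H(X)=L.$$
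Moreover, $W=(A_1+L)\cap(A_2+L)$ contains $\supp(\mathsf S(\mathscr A)^{[-1]}\bdot S)$, and there are $\beta\in X$ and a subgroup $K\geq L$ with $K/L\cong(\Z/2\Z)^2$ such that $X\setminus(\beta+L)$ and $W$ are $K$-periodic and $\big((A_1+L)\cup(A_2+L)\big)\setminus W$ is a $K$-coset.
\end{itemize}
\end{theorem}

The only earlier proof we know is the one in \cite{Gequi}. It first establishes the Partition Theorem with the summand $X$. It then rebalances the resulting setpartition \cite[Lemma 2.7]{Gequi}, using several nested extremal conditions, the Kemperman Structure Theorem \cite{kemperman} and the theory of quasi-periodic decompositions \cite{quasi}. The rebalancing takes up most of that proof.

We work with equitable setpartitions from the outset, so nothing needs rebalancing and the Partition Theorem is not needed. We maximize the size of the sumset and break ties by $\prod_i|A_i+H|$, where $H$ is its stabilizer. To remain equitable, we must exchange terms rather than move them, so we need to know when terms can be deleted from two summands at once. Two observations settle this. First, a \emph{minimal} subgroup for which Kneser's bound falls below the Cauchy--Davenport bound gives a deletion criterion that passes to suitable subfamilies (Lemmas \ref{lem-dense} and \ref{lem-deficient}). Second, in the one situation where a double deletion does shrink the sumset, it removes exactly one element. The exchange then produces two periodic sets that differ by moving one point, and this forces the Klein four-group (Lemma \ref{lem-klein}).

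Several ingredients come from earlier work. The strategy of spreading removable terms over new cosets in an extremal setpartition is that of \cite{ccd} \cite{Gbook} \cite{Gequi}. The reduction to trivial $L$ and the last paragraph of CASE 1 are taken from \cite{Gequi} (see Lemma 2.4 there). The block exchange in Claim B, a form of the Dyson transform, is adapted from CASE 1 of the proof of \cite[Lemma 2.7]{Gequi}. Lemma \ref{lem-dense}.1 is a relative of the standard fact that $|A+B|<|A|+|B|-1$ makes every element of $B$ removable \cite[Theorem 5.1]{Gbook}. Lemma \ref{lem-klein} is essentially known; compare \cite[Proposition 2.1 and Comment c.6]{quasi}. Everything we use, apart from Kneser's Theorem, is proved below.

\section{Deletion Results for Small Sumsets}

Consider a tuple $(B_0,\ldots,B_r)$ of finite, nonempty subsets of $G$, and let $H$ be the stabilizer of its sumset $B_0+\ldots+B_r$. The tuple is \emph{deficient} if
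$$|B_0+\ldots+B_r|<\sum_{i=0}^r|B_i|-r.$$
The summand $B_j$ is \emph{slack} if it has no $H$-isolated element and deleting any one element from $B_j$ leaves the sumset unchanged. A summand that is slack in a subtuple is also slack in the whole tuple. For a finite, nontrivial subgroup $M$, the tuple is \emph{$M$-dense} if
\begin{equation}\label{eq-dense}
\sum_{i=0}^r\big(|B_i+M|-|B_i+P|\big)<r\big(|M|-|P|\big)
\end{equation}
for every proper subgroup $P<M$.

\begin{lemma}\label{lem-dense}
Let $(B_0,\ldots,B_r)$ be $M$-dense.
\begin{itemize}
\item[1.] Its sumset is $M$-periodic, and is unchanged if we delete from one summand an element that is not $M$-isolated. In particular, a summand with no $M$-isolated element is slack.
\item[2.] Some $B_j$ with $j\geq1$ has at most $|M|-2$ $M$-holes. Any such summand has no $M$-isolated element, and so is slack.
\item[3.] If $B_k$ has at least $s\geq1$ $M$-isolated elements, then omitting $B_k$ and any $s-1$ other summands leaves an $M$-dense tuple.
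\end{itemize}
\end{lemma}

\begin{proof}
1. Let $(B'_0,\ldots,B'_r)$ be the tuple after at most one such deletion, so that $B'_i+M=B_i+M$ for all $i$. Both sides of \eqref{eq-dense} are multiples of $|P|$, and the deletion raises the left side by at most $|P|$. Hence
$$\sum_{i=0}^r\big(|B'_i+M|-|B'_i+P|\big)\leq r\big(|M|-|P|\big)\quad\text{for all }P\leq M,$$
the case $P=M$ being trivial. Take any $b_i\in B_i$ for $i\in[0,r]$. The sets $C_i=B'_i\cap(b_i+M)$ are nonempty. Their sumset $C$ lies in $b_0+\ldots+b_r+M$, so $P=\mathsf H(C)\leq M$. Since $|M|-|C_i+P|\leq|B'_i+M|-|B'_i+P|$, Kneser's Theorem gives
$$|C|\geq\sum_{i=0}^r|C_i+P|-r|P|\geq(r+1)|M|-r\big(|M|-|P|\big)-r|P|=|M|.$$
Thus $C$ is the whole coset. This shows $\sum_i B_i+M\subseteq\sum_i B'_i\subseteq\sum_i B_i$, as required.

2. For $P=\{0\}$, \eqref{eq-dense} says that the summands have fewer than $r(|M|-1)$ $M$-holes in total. An $M$-isolated element accounts for $|M|-1$ holes by itself.

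3. The $M$-coset of each $M$-isolated element contributes $|M|-|P|$ to $|B_k+M|-|B_k+P|$. The omission therefore lowers the left side of \eqref{eq-dense} by at least $s(|M|-|P|)$, and the right side by exactly this amount.
\end{proof}

\begin{lemma}\label{lem-deficient}
A deficient tuple $(B_0,\ldots,B_r)$ is $M$-dense for some nontrivial $M\leq H=\mathsf H(B_0+\ldots+B_r)$. In particular, some $B_j$ with $j\geq1$ is slack.
\end{lemma}

\begin{proof}
For $P\leq H$, put $\kappa(P)=\sum_{i=0}^r|B_i+P|-r|P|$. Kneser's Theorem and deficiency give $\kappa(H)<\kappa(\{0\})$. Let $M\leq H$ be minimal with $\kappa(M)<\kappa(\{0\})$. Then $M$ is nontrivial, and $\kappa(M)<\kappa(\{0\})\leq\kappa(P)$ for every $P<M$, which yields \eqref{eq-dense}. The last assertion is Lemma \ref{lem-dense}.2.
\end{proof}

\begin{lemma}\label{lem-klein}
Let $H$ be a finite, nontrivial subgroup, and let $B\subseteq G$ be finite and $H$-periodic.
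\begin{itemize}
\item[1.] The sets $B\setminus\{x\}$ for $x\in B$, and $B\cup\{y\}$ for $y\notin B$, are aperiodic.
\item[2.] Suppose $x\in B$, $y\notin B$, and $B'=(B\setminus\{x\})\cup\{y\}$ is $H'$-periodic with $H'$ nontrivial. Then $|H|=|H'|=2$, the group $K=H+H'$ is isomorphic to $(\Z/2\Z)^2$ and contains $x-y$, and both $B\setminus(x+H)$ and $B\cup(y+H)$ are $K$-periodic. In particular, $|B|\equiv2\pmod4$.
\end{itemize}
\end{lemma}

\begin{proof}
1. A translation preserving $B\setminus\{x\}$ fixes its only $H$-hole $x$. A translation preserving $B\cup\{y\}$ fixes its only $H$-isolated element $y$.

2. Let $h'\in H'$ be nonzero. As $y$ is $H$-isolated in $B'$, so is $y+h'$. The only coset that can contain an $H$-isolated element of $B'$ other than $y$ is $x+H$, which meets $B'$ in $|H|-1$ elements. Hence $H=\{0,h\}$ has order two and $y+h'=x+h$. This determines $h'$, so $|H'|=2$, and $h'\neq h$ because $x\neq y$. Thus $K\cong(\Z/2\Z)^2$ and $x+K=(x+H)\cup(y+H)$. Finally, $B\setminus(x+H)=B'\setminus(x+K)$ is both $H$-periodic and $H'$-periodic, and adjoining $x+K$ to it gives $B\cup(y+H)$.
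\end{proof}

\section{The Partitioning Result}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume $L$ is trivial. Indeed, for general $L$, apply that case to $\phi_L(X)$ and $\phi_L(S')\mid\phi_L(S)$, and lift the terms of the resulting setpartition to the corresponding terms of $S$. Each conclusion lifts because $X$ is $L$-periodic.

Put $N=|X|+|S'|-n$. Call $\mathscr A=A_1\bdot\ldots\bdot A_n$ \emph{admissible} if it is equitable, $\mathsf S(\mathscr A)\mid S$ and $|\mathsf S(\mathscr A)|=|S'|$. By its sumset we mean $X+A_1+\ldots+A_n$, and the terms of $\mathsf S(\mathscr A)^{[-1]}\bdot S$ are called \emph{unused}. Admissible setpartitions exist: list $S'$ with equal terms adjacent and deal its terms cyclically into $n$ sets, which works because $\mathsf h(S')\leq n\leq|S'|$.

Let $V$ be a sumset of largest size among those of admissible setpartitions, and let $H=\mathsf H(V)$. Among the admissible setpartitions with sumset $V$, choose $\mathscr A$ with the largest \emph{weight} $\prod_{i=1}^n|A_i+H|$. Then
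\begin{equation}\label{eq-max}
\text{no admissible setpartition of larger weight has sumset containing $V$.}
\end{equation}
If $|V|\geq N$, then Item 1 holds. Assume $|V|<N$. Then $(X,A_1,\ldots,A_n)$ is deficient, and by Lemma \ref{lem-deficient} it is $M$-dense for some nontrivial $M\leq H$. Slackness refers to this tuple unless another one is named.

\subsection*{Claim A} If $A_j$ is slack, then every unused term lies in $A_j+H$, and $A_j\subseteq A_k+H$ whenever $|A_k|<|A_j|$.

\begin{proof}
Otherwise, replace an element of $A_j$ by an unused term outside $A_j+H$, or move an element of $A_j\setminus(A_k+H)$ into the smaller set $A_k$. The result is admissible and contradicts \eqref{eq-max}.
\end{proof}

\subsection*{Claim B} Suppose $A_j$ has at most $|M|-2$ $M$-holes and $A_k$ has an $M$-isolated element. Then $Z=A_j+H$ satisfies $Z\subseteq A_k+H$ and $|A_k\setminus Z|\leq1$.

\begin{proof}
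By Lemma \ref{lem-dense}.2, $A_j$ is slack and has no $M$-isolated element. Let $D=A_k\setminus(A_j+M)$, and let $t$ be the number of $M$-cosets meeting $A_j$ but not $A_k$. If $t\geq1$, then
$$|A_k\setminus D|\leq|A_j+M|-t|M|\leq|A_j|-2-(t-1)|M|\leq|A_j|-2t,$$
and so
\begin{equation}\label{eq-D}
|D|\geq2t+|A_k|-|A_j|\geq2t-1.
\end{equation}

Suppose the claim fails. Then there are $x\in A_j\setminus A_k$ and distinct $y,y'\in D$ such that
\begin{equation}\label{eq-gain}
x\notin A_k+H\qquad\text{or}\qquad y,y'\notin Z.
\end{equation}
Indeed, if some $x\in A_j$ lies outside $A_k+H$, then $t\geq1$, and $|A_k|\geq|A_j|$ by Claim A, so \eqref{eq-D} gives $|D|\geq2$. If instead $A_k\setminus Z$ contains distinct $y,y'$, then $A_j\nsubseteq A_k$ because $|A_k|\leq|A_j|+1$.

Suppose first that one of $y,y'$, say $y$, is not $M$-isolated in $A_k$. By Lemma \ref{lem-dense}.3, the tuple with $A_k$ omitted is $M$-dense. Its sumset is therefore $M$-periodic and is unchanged when $x$ is deleted from $A_j$. Since $(A_k\setminus\{y\})+M=A_k+M$, deleting both $x$ from $A_j$ and $y$ from $A_k$ leaves $V$ unchanged. It also leaves $A_j+H$ and $A_k+H$ unchanged. Now put $y$ into $A_j$ and $x$ into $A_k$. By \eqref{eq-gain} the weight increases, contrary to \eqref{eq-max}.

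So both $y$ and $y'$ are $M$-isolated in $A_k$. Then $X+\sum_{i\neq j,k}A_i$ is $M$-periodic, by Lemma \ref{lem-dense}.3 and Lemma \ref{lem-dense}.1. If $t=0$, let $E=\{x\}$. Otherwise, let $E$ consist of one element of $A_j$ from each of the $t$ cosets missing $A_k$. As $|D|\geq\max\{2,2t-1\}\geq|E|+1$, there is $F\subseteq D$ with $|F|=|E|$, $y\in F$ and $y'\notin F$. Replacing $A_j$ and $A_k$ by
$$B_j=(A_j\setminus E)\cup F\qquad\text{and}\qquad B_k=(A_k\setminus F)\cup E$$
gives an admissible setpartition. Both $B_j+M$ and $B_k+M$ contain $A_j$: the first because $A_j$ has no $M$-isolated element, and the second by the choice of $E$ and $F$. Also $A_k\subseteq B_j\cup B_k$. Hence $A_j+A_k\subseteq B_j+B_k+M$, and the new sumset contains $V$.

Both $B_j+H$ and $B_k+H$ contain $Z$. Writing their sizes as $|Z|+p$ and $|Z|+q$, we have
\begin{align*}
|B_j+H|\,|B_k+H|&=|Z|\,(|Z|+p+q)+pq\\
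&\geq|Z|\,|Z\cup(A_k+H)|+pq>|A_j+H|\,|A_k+H|.
\end{align*}
The last step holds because \eqref{eq-gain} gives $Z\nsubseteq A_k+H$ or $pq>0$. This again contradicts \eqref{eq-max}.
\end{proof}

\subsection*{Claim C} Suppose $A_j$ and $A_k$ are slack and $A_k\nsubseteq A_j+H$. Then $A_j\setminus A_k$ and $A_k\setminus(A_j+H)$ each have at least two elements. Exchanging any $x\in A_j\setminus A_k$ with any $y\in A_k\setminus(A_j+H)$ gives an admissible setpartition whose sumset does not contain $V$. In particular, deleting both $x$ from $A_j$ and $y$ from $A_k$ shrinks $V$.

\begin{proof}
Claim A gives $|A_j|\geq|A_k|$, and $A_k$ has no $H$-isolated element. Hence $|A_j\setminus A_k|\geq|A_k\setminus A_j|\geq|A_k\setminus(A_j+H)|\geq2$. The exchange increases the weight, so the rest follows from \eqref{eq-max}.
\end{proof}

\subsection*{CASE 1} The set $A_i+H$ is the same for all slack $A_i$.

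\smallskip

By Lemma \ref{lem-dense}.2, some slack $A_j$ has at most $|M|-2$ $M$-holes. Put $Z=A_j+H$. A set $A_k$ with no $M$-isolated element is slack, so $A_k+H=Z$. Claim B applies to every other $A_k$. Consequently $Z=\bigcap_{i=1}^n(A_i+H)$ and $|A_i\setminus Z|\leq1$ for all $i$. By Claim A, all unused terms lie in $Z$.

Now take any $n$ terms of $S$. Those outside $Z$ belong to distinct sets $A_i$. Assign those inside $Z$ bijectively to the remaining indices $i$. Since $Z\subseteq A_i+H$ for all $i$, the sum of the $n$ terms lies in $A_1+\ldots+A_n+H$. Thus $V\subseteq X+\Sigma_n(S)\subseteq V+H=V$, and Item 2 holds.

\subsection*{CASE 2} After re-indexing, $A_1$ and $A_2$ are slack and $A_2\nsubseteq A_1+H$.

\smallskip

Put $U=X+A_3+\ldots+A_n$, so $U=X$ if $n=2$. Let $x\in A_1\setminus A_2$ and $y\in A_2\setminus(A_1+H)$ be arbitrary, and put
$$V_{x,y}=U+(A_1\setminus\{x\})+(A_2\setminus\{y\}).$$
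By Claim C, this is a proper subset of $V$ for every such pair $x,y$.

\subsection*{Claim D} $|V_{x,y}|=N-2$ and $|V|=N-1$.

\begin{proof}
Suppose $(X,A_3,\ldots,A_n)$ is deficient. By Lemma \ref{lem-deficient}, some $A_i$ with $i\geq3$ is slack in this tuple, and hence slack. Choose $s\in\{1,2\}$ with $A_s+H\neq A_i+H$. Deleting any element of $A_i$ leaves $U$ unchanged, so deleting any element of $A_s$ as well leaves $V$ unchanged. This contradicts Claim C for $(j,k)=(i,s)$ or $(s,i)$. Therefore the tuple is not deficient, which means $|U|+|A_1|+|A_2|-2\geq N$.

Suppose next that $(U,A_1\setminus\{x\},A_2\setminus\{y\})$ is deficient. Then one of its last two summands is slack in it. If this is $A_1\setminus\{x\}$, use Claim C to choose $x'\in A_1\setminus A_2$ with $x'\neq x$. Then
$$U+x'+(A_2\setminus\{y\})\subseteq V_{x,y}=U+(A_1\setminus\{x,x'\})+(A_2\setminus\{y\})\subseteq V_{x',y}.$$
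Hence $V_{x',y}=U+A_1+(A_2\setminus\{y\})$, which equals $V$ because $A_2$ is slack. This is a contradiction. If the slack summand is $A_2\setminus\{y\}$, a second element $y'\in A_2\setminus(A_1+H)$ gives the contradiction $V_{x,y'}=V$ in the same way. So the triple is not deficient, and
$$N-2\leq|U|+|A_1|+|A_2|-4\leq|V_{x,y}|<|V|<N,$$
which proves the claim.
\end{proof}

Thus $V_{x,y}$ is $V$ with one point removed, and it is aperiodic by Lemma \ref{lem-klein}.1. Let $\mathscr A'$ be obtained from $\mathscr A$ by exchanging $x$ and $y$. Let $V'\supseteq V_{x,y}$ be its sumset, and put $H'=\mathsf H(V')$. Since $|V'|\leq|V|<N$, Kneser's Theorem shows that $H'$ is nontrivial, so $V'\neq V_{x,y}$. Also $V'\neq V$ by Claim C. Hence $V'$ arises from $V$ by replacing one point with another, and Lemma \ref{lem-klein}.2 gives
$$|H|=|H'|=2,\qquad K:=H+H'\cong(\Z/2\Z)^2,\qquad|V|\equiv2\pmod4.$$
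In particular, $M=H$.

Let $\rho$ be the total number of $H$-holes of $X,A_1,\ldots,A_n$. Kneser's Theorem gives $N-1=|V|\geq N+\rho-n$, so $\rho\leq n-1$. Each of the $n-1$ sets $X,A_3,\ldots,A_n$ has an $H$-hole, being a summand of the aperiodic set $V_{x,y}$. So each of them has exactly one, and $A_1$ and $A_2$ are $H$-periodic. The same count applies to $\mathscr A'$ and $H'$.

If $n\geq3$, then $A_3$ has an $H$-isolated element. Claim B, for $k=3$ and $j=1,2$, gives $A_1\cup A_2\subseteq A_3+H$, $|A_3\setminus A_1|\leq1$ and $|A_3\setminus A_2|\leq1$. Then $A_3$ meets each of the cosets $x+H\subseteq A_1\setminus A_2$ and $y+H\subseteq A_2\setminus A_1$ in exactly one element. This gives $A_3$ two $H$-holes, a contradiction. Hence $n=2$.

We next determine $A_1$, $A_2$ and $X$. The sizes $|A_1|$ and $|A_2|$ are even, so they are equal. Both $A_1$ and $A_2$ are $H$-periodic and become $H'$-periodic after the exchange. By Lemma \ref{lem-klein}.2, we have $x\in y+K$, and the sets $A_1\cup(y+H)$ and $A_2\setminus(y+H)$ are $K$-periodic. Their sizes differ by $4$, so the intersection of their stabilizers has order dividing $4$ and must equal $K$. Thus, for fixed $y$, the group $K$ does not depend on the choice of $x\in A_1\setminus A_2$. It follows that $A_1\setminus A_2\subseteq(y+K)\setminus(y+H)=x+H$. Since $|A_1|=|A_2|$, we obtain disjoint unions
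$$A_1=W\cup(x+H),\qquad A_2=W\cup(y+H),\qquad y+K=(x+H)\cup(y+H),$$
where $W=A_1\cap A_2$ is $K$-periodic. By Claim A, all unused terms lie in $W$.

The set $X$ has exactly one $H$-hole and exactly one $H'$-hole. A $K$-coset contains the $H$-hole precisely when it meets $X$ in an odd number of elements, and likewise for the $H'$-hole. So both holes lie in one $K$-coset, outside of which $X$ is $K$-periodic. Since $|X|=|V|+3-2|A_1|\equiv1\pmod4$, this coset contains a single element $\beta$ of $X$. Thus $X\setminus\{\beta\}$ is $K$-periodic, and $X$ is aperiodic by Lemma \ref{lem-klein}.1.

Finally, put $B_1=A_1\cup\{y\}$ and $B_2=A_2\setminus\{y\}$. These sets have the same union, intersection and unused terms as $A_1$ and $A_2$. We have $\supp(S)=W\cup(y+K)$, and each element of $y+K$ occurs once in $S$, with three of them in $B_1$ and the fourth in $B_2$. As $W$ is $K$-periodic,
\begin{align*}
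\Sigma_2(S)=B_1+B_2&=(W+\supp(S))\cup\big(2y+(K\setminus\{0\})\big),\\
A_1+A_2&=(W+\supp(S))\cup(x+y+H).
\end{align*}
In terms of the $K$-periodic set $R=(X+W+\supp(S))\cup\big((X\setminus\{\beta\})+2y+K\big)$, this gives
$$X+\Sigma_2(S)=R\cup\big(\beta+2y+(K\setminus\{0\})\big)\qquad\text{and}\qquad V=R\cup(\beta+x+y+H).$$
The coset $\beta+2y+K$ contains $\beta+x+y+H$, and $V$ is not $K$-periodic, so this coset is disjoint from $R$. Therefore $X+\Sigma_2(S)=X+B_1+B_2$ has size $|V|+1=N$. It is a $K$-periodic set with one point removed, so it is aperiodic by Lemma \ref{lem-klein}.1. Hence Item 3 holds for $B_1\bdot B_2$.
\end{proof}

\end{document}
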